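\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\exc}{\operatorname{exc}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\begin{document}

\title[Diameter of gallery graphs]{Diameter of gallery graphs: supersolvable
arrangements and types $D$ and $H_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Coxeter group, reduced words, gallery, hyperplane arrangement,
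supersolvable, diameter}
\subjclass[2020]{20F55, 52C35, 05C12}

\begin{abstract}
Reiner and Roichman asked whether the graph of reduced words for the longest
element of a finite reflection group always has diameter equal to the number of
codimension-two intersections of reflecting hyperplanes. We show that this fails
in type $H_4$. We also extend their diameter formula for supersolvable
arrangements to every base chamber, and show that in type $D_n$ the formula is
off by less than $\binom n2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be a finite real reflection group with longest element $w_0$. The reduced
words for $w_0$ are the vertices of a graph $G(w_0)$, in which two words are
adjacent if they differ by one braid move, commutations included.
Tits~\cite{Tits} proved that this graph is connected. Autord and
Dehornoy~\cite{AD} showed that for the symmetric group on $n$ letters its diameter
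has order $n^4$, and Reiner and Roichman~\cite{RR} found the exact value by passing
to hyperplane arrangements.

For a real central arrangement $\AAA$ with base chamber $c_0$, they consider a
graph $G_2$ on the minimal galleries from $c_0$ to $-c_0$; for the reflection
arrangement of $W$ this is $G(w_0)$. Its diameter is at least $|L_2|$, where $L_2$
is the set of codimension-two intersections of hyperplanes in $\AAA$. Their main
theorem \cite[Theorem 1.1]{RR} gives equality when $\AAA$ is supersolvable and
$c_0$ is incident to a modular flag. A gap in the proof was filled by
McConville~\cite{McConville}. The theorem covers types $A$, $B$ and $I_2(m)$.

Equality also holds in rank three by a result of Cordovil, and in type $D_4$ by a
computation of Edman. It fails for a non-realizable oriented matroid of
Richter-Gebert~\cite{RG}, and, by another computation of Edman, for a cyclic
arrangement of eight hyperplanes in $\RR^4$. See \cite[\S\S1--2]{RR} for these
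facts, and Wu~\cite{Wu} for a related realizable example. Neither counterexample
is simplicial, and the following was left open in \cite{RR}; it is restated in
\cite[\S5]{GG}.

\medskip
\noindent
{\bf Question.} {\it Does $G(w_0)$ have diameter $|L_2|$ for every finite
reflection group?}
\medskip

Our main result is that it does not. Write $-r$ for the gallery that crosses the
hyperplanes in the order opposite to that of $r$.

\begin{theorem}\label{thm:H4}
In type $H_4$, where $|L_2|=722$, there is a reduced word $r$ for $w_0$ with
$\dist(r,-r)\ge 724$. Hence the diameter of $G(w_0)$ is greater than $|L_2|$.
\end{theorem}

The word is given in \eqref{eq:word}, and the proof can be checked by hand.

\subsection{Supersolvable arrangements and type $D$}

Define the \emph{excess}
\[
\exc(\AAA,c_0):=\diam G_2-|L_2|\ \ge 0 .
\]
Our second result removes the hypothesis on the base chamber from
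\cite[Theorem 1.1]{RR}. The terms in it are recalled in
Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:modular}
If $\ell$ is a modular coatom for $\AAA$, then for every chamber $c_0$,
\[
\exc(\AAA,c_0)=\exc(\AAA_\ell,c_0/\ell).
\]
In particular, if $\AAA$ is supersolvable, then $G_2$ has diameter $|L_2|$ for
every choice of base chamber.
\end{theorem}

Among the irreducible reflection groups, the one infinite family that this misses
is type $D$. There Gaetz and Gao \cite[\S5]{GG} proved that the excess is $O(n^3)$,
which gives the leading term of the diameter. We gain a factor of $n$, and with it
the next term.

\begin{theorem}\label{thm:D}
In type $D_n$ with $n\ge3$, one has
$|L_2|\le\diam G(w_0)\le |L_2|+\binom n2-3$. Since
$|L_2|=\frac16n(n-1)(3n^2-11n+13)$, it follows that
\[
\diam G(w_0)=\tfrac12n^4-\tfrac73n^3+O(n^2).
\]
\end{theorem}

Table~\ref{tab:status} shows the resulting state of the Question. We do not settle
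the cases marked open, and we do not find the exact diameter in type $H_4$.

\begin{table}[ht]
\caption{}\label{tab:status}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l|}\hline
$W$ & Excess\\ \hline\hline
$A_n,\ B_n,\ D_4,\ H_3,\ I_2(m)$ & $0$; see \cite{RR}.\\ \hline
$H_4$ & At least $2$, by Theorem~\ref{thm:H4}.\\ \hline
$D_n$, $n\ge5$ & At most $\binom n2-3$, by Theorem~\ref{thm:D}; vanishing is open.\\ \hline
$F_4,\ E_6,\ E_7,\ E_8$ & Open.\\ \hline
\end{tabular}
\end{table}

The paper is organized as follows. Section~\ref{sec:prelim} fixes notation.
Section~\ref{sec:sweep} shows how to sweep a gallery in the direction of a line,
and Section~\ref{sec:upper} deduces Theorems~\ref{thm:modular} and~\ref{thm:D}.
Section~\ref{sec:rank4} gives a necessary condition for $\dist(r,-r)=|L_2|$ in rank
four, and Section~\ref{sec:H4} constructs a word that violates it. The last two
sections do not depend on Sections~\ref{sec:sweep} and~\ref{sec:upper}.

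\section{Arrangements and the graph $G_2$}\label{sec:prelim}

We follow the notation of \cite[\S\S2--3]{RR}. Let $\AAA$ be a central, essential
arrangement in $V=\RR^d$, and let $L_i$ be its set of intersection subspaces of
codimension $i$. For an intersection subspace $X$, the hyperplanes containing $X$
form an arrangement $\AAA_X$ in $V/X$.

By a \emph{gallery} we always mean a minimal gallery from $c_0$ to $-c_0$. It
crosses each hyperplane once, and is determined by the order of these crossings. A
gallery $r$ induces a gallery $r/X$ of $\AAA_X$. For $X\in L_2$ there are two
possibilities for $r/X$, and they cross the hyperplanes of $\AAA_X$ in opposite
orders.

\begin{defn}
Put $L_2(r,r'):=\{X\in L_2: r/X\ne r'/X\}$. The graph $G_2$ has the galleries as
vertices, with $r,r'$ adjacent when $L_2(r,r')$ has a single element $X$. We then
say that the edge \emph{flips} $X$. Distance in $G_2$ is written $\dist$.
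\end{defn}

The graph $G_2$ is connected \cite{Salvetti}, and $L_2(r,r')$ is empty only when
$r=r'$. If the crossing orders of two galleries differ by reversing a consecutive
block equal to $\AAA_X$, for some $X\in L_2$, then the galleries are adjacent. A
path from $r$ to $r'$ flips $X$ an odd number of times exactly when
$X\in L_2(r,r')$. Since $L_2(r,-r)=L_2$, we have
\begin{equation}\label{eq:parity}
\dist(r,-r)\ge|L_2|\qquad\text{and}\qquad \dist(r,-r)\equiv|L_2|\pmod 2 .
\end{equation}

A \emph{coatom} is a line $\ell\in L_{d-1}$. We use the following descriptions from
\cite[Theorem 4.3]{BEZ}. The coatom $\ell$ is \emph{modular} if
$(H\cap H')+\ell\in\AAA$ for all distinct $H,H'\in\AAA$ not containing $\ell$. The
arrangement is \emph{supersolvable} if $d=1$, or if it has a modular coatom $\ell$
with $\AAA_\ell$ supersolvable.

\section{Sweeping along a line}\label{sec:sweep}

Fix a coatom $\ell$, not necessarily modular. Choose linear coordinates $x=(y,h)$
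on $V$, with $y\in V/\ell$ and $h\in\RR$, and call $h$ the \emph{height}. A
hyperplane not containing $\ell$ is the graph of a linear function of $y$. Put
\[
M:=\{X\in L_2:\ell\not\subseteq X\},\qquad\text{so that}\qquad
|M|=|L_2(\AAA)|-|L_2(\AAA_\ell)|.
\]
For $X\in M$ the subspace $X+\ell$ is a hyperplane of $V$, which may or may not
belong to $\AAA$. Fix a generic point $x_0=(y_0,h_0)$ in $c_0$.

\begin{defn}
Given a gallery $\rho$ of $\AAA_\ell$, let $\rho^+$ be the gallery of $\AAA$ traced
by rising vertically from $x_0$ to a great height, following $\rho$ at that height,
and descending vertically to $-x_0$. Define $\rho^-$ in the same way, but going
down first.
\end{defn}

These galleries are minimal. Indeed, a hyperplane lying above $x_0$ lies below
$-x_0$, so $\rho^+$ crosses it only on the ascent, and one lying below $x_0$ is
crossed only on the descent. For $X\in M$, at most one hyperplane of $\AAA_X$
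contains $\ell$, so the order in which $\rho^+$ crosses $\AAA_X$ does not depend on
$\rho$. Therefore $L_2(\rho^+,\eta^+)=L_2(\rho,\eta)$ for any galleries $\rho,\eta$
of $\AAA_\ell$, and likewise for the lower lifts. This gives
\begin{equation}\label{eq:lift}
\dist(\rho^+,\eta^+)\le\dist(\rho,\eta),\qquad
\dist(\rho^-,\eta^-)\le\dist(\rho,\eta).
\end{equation}

Represent a gallery $r$ by a generic piecewise linear path $x(t)=(y(t),h(t))$,
$0\le t\le1$, from $x_0$ to $-x_0$, crossing each hyperplane of $\AAA$ once. For
$X\in M$ let $n_X$ be the number of times this path crosses $X+\ell$, and put
$n(r):=\sum_{X\in M}n_X$. This number depends on the chosen path. The next proof
adapts the usual sweeping argument for pseudolines; compare \cite{SH}.

\begin{lemma}\label{lem:sweep}
Assume that either
\begin{enumerate}
\item[(i)] $n_X=1$ for all $X\in M$, or
\item[(ii)] $x_0$ lies above every hyperplane of $\AAA$ not containing $\ell$.
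\end{enumerate}
Then $\dist(r,(r/\ell)^+)+\dist(r,(r/\ell)^-)\le n(r)$.
\end{lemma}

\begin{proof}
Map the strip $[0,1]\times\RR$ to $V$ by $(t,h)\mapsto(y(t),h)$. The preimage of a
hyperplane of $\AAA$ is a \emph{curve}: a vertical line if the hyperplane contains
$\ell$, and otherwise the graph of a function of $t$. Call a point on two or more
curves a \emph{node}. By genericity, each node maps into exactly one $X\in L_2$, and
this $X$ lies in $M$. The curves through the node are those of $\AAA_X$, and they
cross each other there. Each $X\in M$ accounts for $n_X$ nodes, so there are $n(r)$
nodes in all.

Consider simple arcs in the strip from $(0,h_0)$ to $(1,-h_0)$ that avoid the nodes
and cross each curve exactly once. Each such arc determines a gallery, and the
graph of $h(t)$ determines $r$. Given an arc, call the part of a curve above it a
\emph{ray}, directed away from its \emph{foot} on the arc.

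\smallskip
\noindent
{\sf Claim.} If some node lies above the arc, then there is one that is the first
node on every ray through it.
\smallskip

Under (ii), all non-vertical rays run to the right. It suffices to take the lowest
of the leftmost nodes above the arc.

Under (i), two curves meet at most once. Number the rays in the order of their
feet. Call $(i,j)$ \emph{bad} if the first node $p$ of ray $i$ lies on ray $j$ but
is not the first node of ray $j$. If there is no bad pair, the first node of any
ray will do. Otherwise choose a bad pair with $|i-j|$ minimal. Let $T$ be the
triangle with apex $p$ bounded by the arc and the rays $i,j$, and let $q$ be the
first node of ray $j$. Any other ray $k$ through $q$ has a segment inside $T$ with
one end at $q$. The other end cannot be on ray $j$, nor on ray $i$ before $p$, so it
is the foot of ray $k$. Thus $k$ lies between $i$ and $j$. By minimality $(j,k)$ is
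not bad, so $q$ is the first node of ray $k$. This proves the Claim.

Let $p$ be a node as in the Claim. A ray whose foot lies between those of the two
outermost rays through $p$ can leave the triangle they bound only through $p$.
Hence the rays through $p$ have consecutive feet, and no other curve enters this
triangle. Sliding the arc across $p$ therefore reverses one consecutive block
$\AAA_X$ in the crossing order. This is a step in $G_2$, and it reduces the number
of nodes above the arc by one.

When no nodes remain above the arc, the rays are disjoint. Their feet then occur in
the same order as their far ends, read up the left side of the strip, across the
top, and down the right side. This is the crossing order of $(r/\ell)^+$. So
$\dist(r,(r/\ell)^+)$ is at most the number of nodes above the graph of $h(t)$.
Symmetrically, $\dist(r,(r/\ell)^-)$ is at most the number of nodes below it; under
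(ii) the lower rays run to the left, and one takes the highest of the rightmost
nodes. Adding the two bounds proves the lemma.
\end{proof}

We now average over two opposite routes, as in \cite[Proposition 3.12]{RR}.

\begin{corollary}\label{cor:average}
If the paths chosen for $r$ and $r'$ each satisfy {\rm(i)} or {\rm(ii)}, then
\[
\dist(r,r')\le\dist(r/\ell,r'/\ell)+\tfrac12\bigl(n(r)+n(r')\bigr).
\]
\end{corollary}

\begin{proof}
One can go from $r$ to $r'$ through $(r/\ell)^+$ and $(r'/\ell)^+$, or through
$(r/\ell)^-$ and $(r'/\ell)^-$. By Lemma~\ref{lem:sweep} and \eqref{eq:lift}, the
two routes have total length at most $2\dist(r/\ell,r'/\ell)+n(r)+n(r')$.
\end{proof}

\section{Supersolvable arrangements and type $D$}\label{sec:upper}

\begin{proof}[Proof of Theorem~\ref{thm:modular}]
Since $\ell$ is modular, $X+\ell\in\AAA$ for every $X\in M$. Thus condition (i)
holds and $n(r)=|M|$ for every gallery $r$. Corollary~\ref{cor:average} gives
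$\exc(\AAA,c_0)\le\exc(\AAA_\ell,c_0/\ell)$.

For the reverse inequality, let $\rho,\eta$ be galleries of $\AAA_\ell$. For
$X\in M$, the gallery $\rho^+$ crosses $X+\ell$ above $X$, while $\eta^-$ crosses it
below $X$. Hence any path from $\rho^+$ to $\eta^-$ flips every $X\in M$. These
flips do not change the induced gallery of $\AAA_\ell$, and the other flips induce
a path from $\rho$ to $\eta$. So $\dist(\rho^+,\eta^-)\ge|M|+\dist(\rho,\eta)$, as
needed.

The last assertion follows by induction on $d$, since the excess is $0$ for $d=1$.
\end{proof}

In type $D$ we sweep along the last coordinate axis, as Gaetz and Gao \cite{GG} do
in the language of reduced words. The gain comes from choosing the path $x(t)$ with
few sign changes.

\begin{proof}[Proof of Theorem~\ref{thm:D}]
The arrangement $D_n$ consists of the hyperplanes $x_i=\pm x_j$ in $\RR^n$. Let
$n\ge4$, let $c_0=\{|x_1|<x_2<\dots<x_n\}$, and let $\ell$ be the $x_n$-axis. Then
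$\AAA_\ell=D_{n-1}$ and condition (ii) holds. For $X\in M$ one has $X+\ell\in\AAA$,
except when $X=\{x_i=x_n=0\}$ with $i<n$, in which case $X+\ell=\{x_i=0\}$.
Therefore
\[
n(r)=|M|-(n-1)+Z,
\]
where $Z$ is the total number of sign changes of $x_1,\dots,x_{n-1}$ along the path.
We show that the path can be chosen with $Z\le 2n-2$.

On each chamber the relative order of $|x_1|,\dots,|x_n|$ is constant. Call the
index of the smallest one the \emph{leader}. Only the leader's coordinate can vanish
on the chamber, and negating that coordinate preserves the chamber. Cut $r$ into
maximal runs of chambers with the same leader. A wall crossed inside a run with
leader $a$ does not involve $x_a$. We may therefore cross it at a point where $x_a$
has the same sign as at the start of the run. Joining successive crossing points by
segments, and perturbing slightly, gives a path with at most one sign change of a
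coordinate in each run.

The function $x_a^2-x_b^2$ changes sign exactly twice along $r$. So the sequence of
leaders of the runs, which has no two adjacent terms equal, has no subsequence
$a,b,a,b$ with $a\neq b$. Such a sequence on $n$ symbols has length at most $2n-1$
\cite{DS}. At least one sign change belongs to $x_n$, so $Z\le2n-2$.

Thus $n(r)\le|M|+n-1$, and Corollary~\ref{cor:average} gives
$\exc(D_n)\le\exc(D_{n-1})+n-1$. Since $D_3=A_3$ has excess $0$, summing gives
$\exc(D_n)\le\binom n2-3$. The value of $|L_2|$ is from \cite[Table 1.1]{RR}.
\end{proof}

\section{A necessary condition in rank four}\label{sec:rank4}

In this section $\AAA$ is a reflection arrangement in $\RR^4$ with $N$ hyperplanes.
Positive roots are those that are positive on $c_0$. A gallery $r$ lists them in
crossing order as $\lambda_1,\dots,\lambda_N$. We extend this \emph{root sequence}
to all $k\in\ZZ$ by $\lambda_{k+N}=-\lambda_k$. For $1\le k\le N$ choose a point
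$q_k$ in the relative interior of the facet crossed at step $k$, and put
$q_{k+N}=-q_k$. We call $q_k$ the \emph{crossing point} of $\lambda_k$. It satisfies
\begin{equation}\label{eq:crossing}
\ip{\lambda_k}{q_k}=0,\qquad
\ip{\lambda_{k-j}}{q_k}<0<\ip{\lambda_{k+j}}{q_k}\quad\text{for }0<j<N.
\end{equation}
Call a vector \emph{special} if it spans a line in $L_3$.

One can picture a path of length $|L_2|$ from $r$ to $-r$ as half of a
pseudohyperplane containing $r$. Richter-Gebert's example is used in this way in
\cite[\S2]{RR}, where the observation is credited to Lawrence. The function
$\sigma$ below records on which side of that pseudohyperplane a special vector
lies. We construct it directly.

\begin{lemma}\label{lem:sigma}
If $\dist(r,-r)=|L_2|$, then there is a function $\sigma$ from special vectors to
$\{\pm1\}$, with $\sigma(-u)=-\sigma(u)$, having these properties.
\begin{enumerate}
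\item[(a)] On each plane $X\in L_2$, it agrees with the sign of a linear functional.
\item[(b)] Suppose $q_k$ is a positive combination of independent special vectors
$u_1,u_2,u_3$ in $\lambda_k^\perp$, any two of which span a member of $L_2$. Then
$\sigma(u_1),\sigma(u_2),\sigma(u_3)$ are not all equal.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a path of length $|L_2|$ from $r$ to $-r$. It flips each $X\in L_2$ exactly
once, by a braid move around a two-dimensional face contained in $X$. Choose $z_X$
in the relative interior of that face. A positive root $\nu$ not orthogonal to $X$
has $\ip{\nu}{z_X}>0$ if it comes after the reversed block at the time of this
move, and $\ip{\nu}{z_X}<0$ if it comes before.

Take positive roots $\lambda,\mu$ orthogonal to $X$, with $\lambda$ before $\mu$ in
$r$, and put
\[
\sigma_X(u):=\sgn\det(\lambda,\mu,z_X,u)\qquad\text{for special }u\in X.
\]
This is nonzero because $z_X$ is not special. It does not depend on the choice of
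$\lambda,\mu$, because $r$ lists the positive roots orthogonal to $X$ in angular
order. If $\nu$ is any root orthogonal to $u$ but not to $X$, then expanding $z_X$
in the basis $\lambda,\mu,\nu,u$ gives
\begin{equation}\label{eq:det}
\sigma_X(u)=\sgn\ip{\nu}{z_X}\cdot\sgn\det(\lambda,\mu,\nu,u).
\end{equation}

We show that $\sigma_X(u)$ does not depend on $X$. Let $\lambda,\mu,\nu$ be
independent positive roots orthogonal to $u$, occurring in this order in $r$. Write
$X_{\lambda\mu}=\lambda^\perp\cap\mu^\perp$, and so on. Each flip reverses at most
one pair of these three roots. So $X_{\lambda\mu},X_{\lambda\nu},X_{\mu\nu}$ are
flipped either in this order or in the opposite one. The signs of
\[
\ip{\nu}{z_{X_{\lambda\mu}}},\qquad
\ip{\mu}{z_{X_{\lambda\nu}}},\qquad
\ip{\lambda}{z_{X_{\mu\nu}}}
\]
are $+,-,+$ in the first case and $-,+,-$ in the second. By \eqref{eq:det}, the
three planes give the same value at $u$. Hence $\sigma_X(u)=\sigma_{X'}(u)$ whenever
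$X$ and $X'$ lie in a common hyperplane of $\AAA$. If they do not, choose
hyperplanes $H\supset X$ and $H'\supset X'$ in $\AAA$ and compare both with
$H\cap H'$. The common value $\sigma(u)$ is odd in $u$ and satisfies (a).

For (b), we may assume that $\lambda:=\lambda_k$ is positive. Let $X_i$ be the span
of the two vectors $u_j$ with $j\ne i$. Choose a root $\mu_i$ with
$X_i=\lambda^\perp\cap\mu_i^\perp$ and $\ip{\mu_i}{u_i}>0$. Then
$\ip{\mu_i}{q_k}>0$, so either $\mu_i$ is positive and follows $\lambda$ in $r$, or
$-\mu_i$ is positive and precedes $\lambda$. In both cases $\sigma_{X_i}$ is the
sign of $\det(\lambda,\mu_i,z_{X_i},\cdot\,)$. The relative order of $\lambda$ and
$\pm\mu_j$ changes only when $X_j$ is flipped. So for $j\ne i$ we have
$\ip{\mu_j}{z_{X_i}}>0$ exactly when $X_i$ is flipped before $X_j$.

Put $\epsilon=\sgn\det(\lambda,\mu_1,\mu_2,\mu_3)$, which is also the sign of
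$\det(\lambda,\mu_1,\mu_2,u_3)$. By \eqref{eq:det}, $\sigma(u_3)=\epsilon$ exactly
when $X_1$ is flipped before $X_2$. The same holds after permuting $1,2,3$
cyclically. If the three values $\sigma(u_i)$ were equal, the flips of
$X_1,X_2,X_3$ would precede one another in a cycle, which is impossible.
\end{proof}

We will use property (b) only in the following form.

\begin{lemma}\label{lem:triangle}
Let $\sigma$ be as in Lemma~\ref{lem:sigma}. Let $\mu_1,\mu_2,\mu_3$ occur in this
order among $N$ consecutive terms of the root sequence. Let $v$ be a vector such
that
\begin{itemize}
\item $\mu_1,\mu_2,\mu_3,v$ are independent, with dual basis $u_1,u_2,u_3,w$;
\item $\mu_i^\perp\cap v^\perp\in L_2$ for $i=1,2,3$;
\item $\ip{v}{\cdot\,}$ alternates in sign at the crossing points of
$\mu_1,\mu_2,\mu_3$.
\end{itemize}
Then $\sigma(u_1)=\sigma(u_3)$.
\end{lemma}

\begin{proof}
Replacing $v$ by $-v$ if necessary, assume the signs are $+,-,+$. By
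\eqref{eq:crossing}, the three crossing points are positive combinations of
\[
(u_2,\,u_3,\,w),\qquad(-u_1,\,u_3,\,-w),\qquad(-u_1,\,-u_2,\,w)
\]
respectively. Any two vectors in one triple span a plane $\mu_i^\perp\cap v^\perp$
or $\mu_i^\perp\cap\mu_j^\perp$, so (b) applies to each triple. Replacing $\sigma$
by $-\sigma$ if necessary, assume $\sigma(w)=1$. If $\sigma(u_1)=1$, the second
triple forces $\sigma(u_3)=1$. If $\sigma(u_1)=-1$, the third triple forces
$\sigma(u_2)=1$, and then the first forces $\sigma(u_3)=-1$.
\end{proof}

\section{Type $H_4$}\label{sec:H4}

Number the generators so that $s_1s_2$ has order $5$, while $s_2s_3$ and $s_3s_4$
have order $3$. Here $N=60$ and $w_0=-1$. Put $\tau=(1+\sqrt5)/2$ and
$\phi=\tau-1$, and normalize roots by $\ip\lambda\lambda=2$. Every root is
orthogonal to a subsystem of type $H_3$, so every root is special.

\subsection{Coordinates from the bipartite word}

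The Coxeter number is $30$, so $(1324)^{15}$ is a reduced word for $w_0$
\cite[Ch.~V, \S6, Exercise 2]{Bourbaki}. Name the terms of its root sequence
\[
\dots,\ \alpha_t,\ \gamma_t,\ \beta_{t+1},\ \delta_{t+1},\ \alpha_{t+2},\
\gamma_{t+2},\ \dots\qquad(t\text{ even}),
\]
so that the positive roots have subscripts $-14,\dots,15$. Thus
$\alpha,\beta,\gamma,\delta$ come from the letters $1,2,3,4$, and adding $30$ to a
subscript negates the root. The reflection formula gives the standard recurrences
\begin{equation}\label{eq:mesh}
\begin{aligned}
\alpha_{t-1}+\alpha_{t+1}&=\tau\beta_t,&
\beta_{t-1}+\beta_{t+1}&=\tau\alpha_t+\gamma_t,\\
\gamma_{t-1}+\gamma_{t+1}&=\beta_t+\delta_t,&\qquad
\delta_{t-1}+\delta_{t+1}&=\gamma_t .
\end{aligned}
\end{equation}
Adding $2$ to all subscripts is induced by a Coxeter element, and negating all
subscripts is induced by the isometry $-s_{\alpha_0}s_{\gamma_0}$. So the inner
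product of two roots depends only on their two families and on the absolute
difference $k$ of their subscripts. Its value at $30-k$ is the negative of its value
at $k$. Table~\ref{tab:ip} lists these inner products. The columns $k=0,1$ come from
the Coxeter diagram, and the others follow from \eqref{eq:mesh}.

\begin{table}[ht]
\caption{Inner products of roots whose subscripts differ by $k$.}\label{tab:ip}
$\begin{array}{|c|rrrrrrrr|}\hline
k&0&2&4&6&8&10&12&14\\ \hline
\alpha\alpha&2&\phi&1&\tau&0&1&\phi&-\phi\\
\alpha\gamma&0&\tau&1&0&\tau&0&0&1\\
\gamma\gamma&2&0&\phi&\tau&-\phi&1&\phi&-1\\
\beta\beta&2&\tau&\tau&\tau&1&1&\phi&0\\
\beta\delta&0&1&\phi&0&1&0&0&\phi\\
\delta\delta&2&-1&0&\tau&-\tau&1&\phi&-\tau\\ \hline\hline
k&1&3&5&7&9&11&13&15\\ \hline
\alpha\beta&\tau&1&\tau&1&\phi&1&0&0\\
\alpha\delta&0&\tau&-\phi&\phi&1&-1&1&0\\
\beta\gamma&1&\tau&\phi&1&1&0&\phi&0\\
\gamma\delta&1&-1&\tau&0&-\phi&\tau&-1&0\\ \hline
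\end{array}$
\end{table}

For even $t$ we have the identities
\begin{gather}
\tau(\delta_{t+1}-\delta_{t-1})=\tau^2\delta_{t+7}-\alpha_{t+6}
=\alpha_{t-6}-\tau^2\delta_{t-7},\label{eq:id1}\\
\gamma_t-\tau\delta_{t+3}=\tau\delta_{t-5}-\delta_{t-3}
=\tau(\gamma_{t+6}-\gamma_{t+8}),\label{eq:id2}\\
\alpha_t=\beta_{t-11}+\beta_{t+11}.\label{eq:id3}
\end{gather}
To check one of these equalities $P=Q$, use the table to see that $\ip PP$,
$\ip PQ$ and $\ip QQ$ agree. The common value is $6\tau^2$ in \eqref{eq:id1},
$4\tau^2$ in \eqref{eq:id2}, and $2$ in \eqref{eq:id3}.

\subsection{The word}

A braid move reverses the corresponding block of the root sequence and leaves the
other positive roots in place. Starting from $(1324)^{15}$, make the following
moves, using commutations to bring the letters together.
\begin{enumerate}
\item For $t\in\{0,\pm4,\pm8,\pm12\}$, reverse
$(\delta_{t-1},\gamma_t,\delta_{t+1})$ by the move $434\to343$.
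\item For $t\in\{6,10\}$, reverse $(\delta_{t-3},\beta_{t-1},\gamma_t)$ and
$(\gamma_{-t},\beta_{1-t},\delta_{3-t})$ by the move $323\to232$.
\end{enumerate}
After commuting some letters $1$ past letters $3$ and $4$, one reaches the reduced
word
\begin{equation}\label{eq:word}
r=\overline p\cdot231432\cdot p\cdot24,\qquad
p=132314232\;12314232\;123431213,
\end{equation}
where $\overline p$ is $p$ written backwards. The factor $231432$ has roots
\[
\beta_{-1},\ \delta_1,\ \alpha_0,\ \gamma_0,\ \delta_{-1},\ \beta_1,
\]
and the factor $p$ has roots
\begin{align*}
&\alpha_2,\ \gamma_2,\ \beta_3,\ \delta_5,\ \alpha_4,\ \gamma_4,\ \gamma_6,\
\beta_5,\ \delta_3,\\
&\alpha_6,\ \beta_7,\ \delta_9,\ \alpha_8,\ \gamma_8,\ \gamma_{10},\ \beta_9,\
\delta_7,\\
&\alpha_{10},\ \beta_{11},\ \delta_{13},\ \gamma_{12},\ \delta_{11},\ \alpha_{12},\
\beta_{13},\ \alpha_{14},\ \gamma_{14}.
\end{align*}
The roots of $\overline p$ are those of $p$, in reverse order and with subscripts
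negated. The final factor $24$ has roots $\beta_{15},\delta_{15}$.

Call a pair of roots \emph{inverted} if the one with the larger subscript comes
first in the root sequence of $r$. This notion is unchanged when both subscripts are
shifted by $30$, or when both are negated. The lists above show the following, for
even $t$ modulo $30$.
\begin{equation}\label{eq:inverted}
\begin{aligned}
\{\gamma_t,\delta_{t+1}\}&\text{ is inverted}\iff t\in\{0,\pm4,\pm8,\pm12\},\\
\{\alpha_t,\delta_{t+1}\}&\text{ is inverted}\iff t\in\{0,\pm4,\pm8,12\},\\
\{\delta_{t-1},\alpha_t\}&\text{ is inverted}\iff t\in\{0,\pm4,\pm8,-12\}.
\end{aligned}
\end{equation}
Also $\{\gamma_t,\delta_{t+3}\}$ is inverted for $t=-6,-10$. No pair of $\gamma$'s
is inverted, and neither is any pair whose subscripts differ by more than $3$.

\subsection{The contradiction}

Assume that $\dist(r,-r)=|L_2|$, and let $\sigma$ be as in Lemma~\ref{lem:sigma}.
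Write $\lambda\sim\mu$ when $\sigma(\lambda)=\sigma(\mu)$. Since $\sigma$ is odd,
this relation is preserved by adding $30$ to both subscripts.

\begin{proposition}\label{prop:first}
If $t\equiv0,\pm2,\pm4,\pm6,\pm8$ or $\pm12\pmod{30}$, then
\[
\beta_{t-11}\sim\alpha_t\sim\beta_{t+11}.
\]
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:triangle} with
\[
(\mu_1,\mu_2,\mu_3)=(\alpha_{t-6},\gamma_t,\alpha_{t+6}),\qquad
v=\delta_{t+1}-\delta_{t-1}.
\]
By \eqref{eq:id1} and \eqref{eq:mesh}, each $\mu_i$ spans together with $v$ a plane
containing two independent roots. So $\mu_i^\perp\cap v^\perp\in L_2$. By the table,
$\beta_{t-11}$ is orthogonal to $\delta_{t\pm1}$, hence to $\mu_2$ and $v$. It is
also orthogonal to $\mu_3$, and has inner product $\tau$ with $\mu_1$. The same
holds for $\beta_{t+11}$ with $\mu_1$ and $\mu_3$ exchanged. Since $\mu_2$ and $v$
are independent, it follows that $\mu_1,\mu_2,\mu_3,v$ are independent, and that
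$u_1,u_3$ are positive multiples of $\beta_{t-11},\beta_{t+11}$.

On the hyperplanes $\mu_1^\perp,\mu_2^\perp,\mu_3^\perp$, the functional $v$ agrees
with $-\tau\delta_{t-7}$, $2\delta_{t+1}$, $\tau\delta_{t+7}$ respectively. By
\eqref{eq:crossing}, it is therefore negative at the crossing point of $\mu_i$
exactly when the $i$th of the pairs
\[
\{\delta_{t-7},\alpha_{t-6}\},\qquad\{\gamma_t,\delta_{t+1}\},\qquad
\{\alpha_{t+6},\delta_{t+7}\}
\]
is inverted. By \eqref{eq:inverted}, the three signs are $+,-,+$ for
$t\equiv0,\pm4,\pm8,\pm12$, and $-,+,-$ for $t\equiv\pm2,\pm6$. Hence
$\beta_{t-11}\sim\beta_{t+11}$. These two roots span the plane
$\mu_2^\perp\cap v^\perp\in L_2$, so \eqref{eq:id3} and Lemma~\ref{lem:sigma}(a)
show that $\alpha_t$ has the same sign.
\end{proof}

\begin{proposition}\label{prop:second}
One has $\alpha_{-18}\sim\beta_9$ and $\alpha_{-22}\sim\beta_5$, as well as
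$\alpha_{18}\sim\beta_{-9}$ and $\alpha_{22}\sim\beta_{-5}$.
\end{proposition}

\begin{proof}
For $t=-6$ and $t=-10$ we apply Lemma~\ref{lem:triangle} with
\[
(\mu_1,\mu_2,\mu_3)=(\gamma_{t-4},\gamma_t,\gamma_{t+6}),\qquad
v=\gamma_t-\tau\delta_{t+3}.
\]
By \eqref{eq:id2} and \eqref{eq:mesh}, each $\mu_i^\perp\cap v^\perp$ lies in $L_2$.
The table gives the following inner products.
\[
\begin{array}{c|cccc}
&\gamma_{t-4}&\gamma_t&\gamma_{t+6}&\gamma_{t+8}\\ \hline
\alpha_{t-12}&\tau&0&0&0\\
\beta_{t+15}&0&0&1&1
\end{array}
\]
Since $v=\tau(\gamma_{t+6}-\gamma_{t+8})$, both $\alpha_{t-12}$ and $\beta_{t+15}$
are orthogonal to $v$. As before, $\mu_1,\mu_2,\mu_3,v$ are independent, and
$u_1,u_3$ are positive multiples of $\alpha_{t-12},\beta_{t+15}$.

On $\mu_1^\perp,\mu_2^\perp,\mu_3^\perp$, the functional $v$ agrees with
$-\tau^2\delta_{t-3}$, $-\tau\delta_{t+3}$, $-\tau\gamma_{t+8}$ respectively. Of the
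pairs
\[
\{\gamma_{t-4},\delta_{t-3}\},\qquad\{\gamma_t,\delta_{t+3}\},\qquad
\{\gamma_{t+6},\gamma_{t+8}\},
\]
only the middle one is inverted. So the signs of $v$ at the crossing points are
$-,+,-$, and $\alpha_{t-12}\sim\beta_{t+15}$. This gives the first two relations.

For the other two, negate all subscripts in this argument. Doing so preserves inner
products and inverted pairs. It exchanges the roles of $\mu_1$ and $\mu_3$ and
reverses all three signs of $v$, so the lemma still applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:H4}]
Under the assumption $\dist(r,-r)=|L_2|$, the two propositions give the chain
\[
\alpha_0\overset{0}{\sim}\beta_{11}\overset{22}{\sim}\alpha_{22}
\overset{*}{\sim}\beta_{-5}\overset{6}{\sim}\beta_{17}\overset{28}{\sim}\beta_{39}
\overset{*}{\sim}\alpha_{12}\overset{12}{\sim}\beta_{23}
\overset{34}{\sim}\beta_{45}.
\]
A numerical label is the value of $t$ used in Proposition~\ref{prop:first}. A star
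refers to Proposition~\ref{prop:second}; the second starred relation is
$\beta_9\sim\alpha_{-18}$ shifted by $30$. The conclusions of both propositions are
symmetric under negating subscripts, so also $\alpha_0\sim\beta_{-45}$. But
$\beta_{45}=-\beta_{-45}$, because the subscripts differ by $90$. This contradicts
the oddness of $\sigma$.

Hence $\dist(r,-r)\ne|L_2|=722$, and \eqref{eq:parity} gives $\dist(r,-r)\ge724$.
\end{proof}

\begin{remark}
At the end of \cite[\S4]{RR} it is asked whether $\diam G_2=|L_2|$ follows from any
of four hypotheses: that $c_0$ is a simplicial cone, that the weak order based at
$c_0$ is a lattice, that $\AAA$ is simplicial, or that $\AAA$ is a reflection
arrangement. The last of these implies the other three, so Theorem~\ref{thm:H4}
shows that none of them suffices.
\end{remark}

\end{document}
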